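\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{geometry}
\usepackage{hyperref}

\let\emptyset\varnothing

\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}[lm]{Proposition}
\newtheorem{theorem}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lm]{Definition}
\newtheorem{ex}[lm]{Example}
\newtheorem{remark}[lm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\ge 0}}
\newcommand{\TT}{\mathcal{T}}

\title{The generalized Eberhard problem is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Eberhard's theorem, any collection of polygons allowed by Euler's formula becomes the collection of faces of a simple $3$-polytope once suitably many hexagons are added. We show that the hexagon can be replaced by a fixed finite collection of polygons for which the corresponding question is undecidable. For a fixed large bound on the face sizes, the face vectors of simple $3$-polytopes cannot be described by linear inequalities and congruences, nor recognized in polynomial time.
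\end{abstract}

\maketitle

%
\section*{Introduction}
%

The study of face vectors of polyhedra goes back to Eberhard \cite{eb}. The face vector of a simple $3$-polytope is the sequence $p=(p_3,p_4,\dots)$, where $p_d$ is the number of its $d$-gonal faces. Euler's formula gives
$$
\sum_{d\ge 3}(6-d)\,p_d=12 .
$$
Sequences satisfying this equation are called \emph{plausible}. Eberhard proved that every plausible sequence becomes a face vector when a suitable number of hexagons is added, see \cite[Chapter 13]{gr}. Fisher \cite{fi} gave an explicit bound for the number of hexagons needed, and Jendrol' \cite{je} determined the possible numbers up to finitely many exceptions. The problem of characterizing all face vectors also goes back to Eberhard.

The role of the hexagon is that it does not change the sum above. The same holds for every sequence $q$ with $\sum(6-d)q_d=0$, and such sequences are called \emph{neutral}. DeVos, Georgakopoulos, Mohar and \v{S}\'amal \cite{dgms} proved the analogue of Eberhard's theorem in which a pentagon and a heptagon take the place of the hexagon. They raised the question of what happens for other neutral sequences:
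\begin{quote}
\emph{For which plausible $p$ and neutral $q$ is there an $n$ such that $p+nq$ is a face vector?}
\end{quote}
We refer to this as the generalized Eberhard problem. Manecke \cite{ma} obtained further theorems of this type with two kinds of polygons, as steps towards a classification.

By duality, face vectors record the degree sequences of triangulations of the sphere. Very recently, Zhang and Tian \cite{zt} proved that recognizing these degree sequences, given as explicit lists, is strongly NP-complete. Their reduction is from $3$-Partition and produces stacked triangulations. To our knowledge this is the strongest negative result so far. It concerns one sequence at a time, with no bound on the degrees, and so it leaves open both the generalized Eberhard problem and the case of bounded face sizes.

In this article, we show that the generalized Eberhard problem has no algorithmic solution. More precisely, there are fixed sequences $p$, $p'$ and $q$, the first plausible and the others neutral, for which the set
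$$
\{m\ge 0\mid p+mp'+nq \text{ is a face vector for some } n\ge0\}
$$
is not recursive. Thus the problem is undecidable for a single $q$ and for faces of bounded size. It follows that for large $\Delta$, the face vectors supported on $\{3,\dots,\Delta\}$ are not described by any finite Boolean combination of linear inequalities and congruences. We also prove that recognizing them, with the entries written in binary, is complete for nondeterministic exponential time under Turing reductions. This rules out a polynomial time algorithm unconditionally.

Our method has a parallel in the theory of friezes. Conway and Coxeter \cite{coco} recover a triangulated polygon from the numbers of triangles at its vertices by cutting off ears. Baur, Parsons and Tschabold extend this to annuli and to the infinite strip. In the proof of \cite[Theorem 5.2]{bpt}, they remove all entries $1$ of a quiddity row at once and then repeat, so that a triangulation is rebuilt layer by layer from the numbers alone. We carry out a similar reduction on the sphere, where the ears are the vertices of degree $3$. The new difficulty is that a face vector, unlike a quiddity row, does not say which vertices are neighbours. We overcome it by making a parity inequality tight in every layer. Each reduction is then forced to halve the degrees, and the binary digits lost in the process certify that prescribed kinds of vertices are adjacent. Annuli with only bridging arcs, like those of \cite[Corollary 4.5]{bpt}, are used in the converse direction.

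The other ingredients are known. Placing a new vertex in every triangle is the Kleetope construction, see \cite{gr}. From group theory we use the embedding theorems of \cite{hi} and \cite{bors}, a standard amalgam attached to a set of integers, and pictures, the duals of van Kampen diagrams. The use of pictures with unoriented edges for groups generated by involutions follows Slofstra \cite{sl}.

The article has five sections. Section~\ref{sec:prelims} contains two lemmas on triangulations. In Section~\ref{sec:ears}, we show that face vectors can enforce perfect matchings between prescribed vertices (Theorem~\ref{thm:lists}). In Section~\ref{sec:pictures}, we deduce that they can express how many tiles of each kind occur in a planar picture (Theorem~\ref{thm:pictures}). Section~\ref{sec:groups} provides tiles whose pictures detect a given recursively enumerable set. We combine these results in Section~\ref{sec:main} to obtain undecidability (Theorem~\ref{thm:undecidable}) and the statement on complexity (Theorem~\ref{thm:nexp}).

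%
\section{Preliminaries}\label{sec:prelims}
%

All sequences $p=(p_d)_{d\ge3}$ have non-negative integer entries, almost all of them zero.

\begin{defn}
A sequence $p$ is \emph{plausible} if $\sum(6-d)p_d=12$, and \emph{neutral} if $\sum(6-d)p_d=0$. It is \emph{realizable} if it is the face vector of a simple $3$-polytope.
\end{defn}

By a \emph{triangulation} we mean a simple graph with at least four vertices, drawn on the sphere so that all faces are triangles. If there are $N$ vertices, there are $2N-4$ triangles. The triangles at a vertex form a closed disc, its \emph{star}. The boundary cycle of the star is the \emph{link} of the vertex. By Steinitz's theorem and polarity \cite[Chapter 13]{gr}, $p$ is realizable if and only if some triangulation has exactly $p_d$ vertices of degree $d$ for all $d$. We work with triangulations from now on.

An \emph{ear} is a vertex of degree $3$. To \emph{stack} a triangle is to place a new vertex inside it and join this vertex to the three corners.

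\begin{lm}\label{lm:ears}
Let $T$ be a triangulation with at least five vertices.
\begin{enumerate}
\item[(i)] No two ears of $T$ are adjacent.
\item[(ii)] Assume that at least four vertices are not ears. Then deleting all ears gives a triangulation $T^\circ$, and $T$ arises from $T^\circ$ by stacking one triangle for each ear. If $u(v)$ denotes the number of triangles of $T^\circ$ at $v$ which are not stacked, then
$$
\deg_T v=2\deg_{T^\circ}v-u(v).
$$
\end{enumerate}
\end{lm}

\begin{proof}
Let $v,w$ be adjacent ears, and let $vwa$, $vwb$ be the triangles on the edge $vw$. Then $vab$ and $wab$ are triangles as well. These four triangles form a sphere, so $T$ has only four vertices. This proves (i).

By (i), the stars of the ears have disjoint interiors and are bounded by $3$-cycles containing no ear. Deleting the ears turns each of these stars into a single triangle. Finally, $v$ lies in $\deg_{T^\circ}v$ triangles of $T^\circ$, and each stacked one gives it one more edge.
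\end{proof}

The next lemma fills a face of any length using bounded degrees.

\begin{lm}\label{lm:fill}
Let $P$ be a connected simple graph on the sphere. A face of $P$ whose boundary walk has length $\ell\ge4$ can be cut into triangles, keeping the graph simple, so that the following hold. Every occurrence of a vertex on the walk receives two new edges. There are $\ell$ new vertices: two of degree $4$, two of degree $5$, and $\ell-4$ of degree $6$. No new triangle contains more than one edge of $P$.
\end{lm}

\begin{proof}
Let $v_1,\dots,v_\ell$ be the walk, with indices modulo $\ell$. Draw a cycle $w_1,\dots,w_\ell$ inside the face and join $w_i$ to $v_i$ and $v_{i+1}$. This triangulates an annulus by bridging arcs. It creates no multiple edges, because $v_i\neq v_{i+1}$. Now every $w_i$ has degree $4$. Triangulate the inner polygon by the zigzag $w_2w_\ell,\ w_\ell w_3,\ w_3w_{\ell-1},\dots$ of $\ell-3$ diagonals. This path has two ends and $\ell-4$ inner vertices, and it misses two of the $w_i$.
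\end{proof}

%
\section{Matchings from ears}\label{sec:ears}
%

We now attach colours to the entries of a degree sequence and show that they can be absorbed into the degrees.

\begin{defn}
A \emph{list} with colours $1,\dots,k$ is a finite multiset $L$ of pairs $(d,C)$, where $d\ge3$ and $C\subseteq\{1,\dots,k\}$. We require that $L$ has at least five entries, that $\sum(6-d)=12$, and that every colour occurs in an even number of entries.

A \emph{realization} of $L$ consists of a triangulation $T$, a bijection between its vertices and the entries of $L$, and sets of edges $M_1,\dots,M_k$ of $T$. A vertex with entry $(d,C)$ must have degree $d$, and $M_j$ must be a perfect matching of the vertices carrying the colour $j$. The realization is \emph{proper} if no edge belongs to two of the $M_j$.
\end{defn}

Given $L$, we define lists $L_0=L,L_1,\dots,L_{k+1}$. Suppose that $L_j$ has $N$ entries, of which $2b$ carry the colour $j$. For $j=0$ we take $b=0$. Choose $b$ entries equal to $(3,\emptyset)$ and call them \emph{auxiliary}. To obtain $L_{j+1}$,
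\begin{itemize}
\item replace each entry $(d,C)$ which carries $j$ or is auxiliary by $(2d-1,C\setminus\{j\})$,
\item replace each other entry $(d,C)$ by $(2d,C)$, and
\item add $2N-4-b$ \emph{new} entries $(3,\emptyset)$.
\end{itemize}
The list $L_{j+1}$ has $3N-4-b$ entries, with degree sum
$$
2(6N-12)-3b+3(2N-4-b)=6(3N-4-b)-12,
$$
as required. At most $N$ of its entries are coloured. Since $3b\le N$ and $N\ge5$, it has at least $N/2$ new entries. So there are enough auxiliary entries for the next step.

No colours are left in $L_{k+1}$. We write $\Phi(L)$ for the plausible sequence which counts its entries by degree. In every step, the new multiplicities are affine functions of the old ones. Hence, for fixed $k$ and a fixed bound $D$ on the degrees in $L$, the sequence $\Phi(L)$ is an affine function of the multiplicities in $L$. It vanishes in degrees above $2^{k+1}D$.

\begin{theorem}\label{thm:lists}
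Let $L$ be a list.
\begin{enumerate}
\item[(i)] If $\Phi(L)$ is realizable, then $L$ has a realization.
\item[(ii)] If $L$ has a proper realization, then $\Phi(L)$ is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By assumption $L_{k+1}$ has a realization. It suffices to turn a realization $T$ of $L_{j+1}$ into one of $L_j$. Let $N$ and $b$ be as above.

Since $2d-1\ge5$, the ears of $T$ are exactly the vertices with new entries. The other $N$ vertices correspond to the entries of $L_j$, and they form the triangulation $T^\circ$ of Lemma~\ref{lm:ears}. Of its $2N-4$ triangles, exactly $2N-4-b$ are stacked. So $b$ triangles are not stacked, and
$$
\sum_{v\in T^\circ} u(v)=3b .
$$
By Lemma~\ref{lm:ears}, $u(v)$ has the same parity as $\deg_Tv$. There are $3b$ vertices of $T^\circ$ whose degree in $T$ is odd, namely those which carry $j$ in $L_j$ and the auxiliary ones. Therefore $u(v)=1$ for these vertices and $u(v)=0$ for all others.

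It follows that every vertex has the degree in $T^\circ$ that $L_j$ prescribes. It also follows that the $b$ unstacked triangles partition the $3b$ vertices just mentioned. The $b$ auxiliary vertices are ears of $T^\circ$, so no two of them are adjacent. Thus each unstacked triangle contains exactly one auxiliary vertex, and the opposite edges form a perfect matching of the vertices carrying $j$. The matchings for the colours $i>j$ avoid the ears of $T$, so they lie in $T^\circ$.

(ii) Let $T_0$, with matchings $M_1,\dots,M_k$, be a proper realization of $L$. We construct triangulations $T_j\supseteq T_0$ realizing $L_j$, for $1\le j\le k+1$, with the following property: for $i\ge j$, every edge of $M_i$ lies in a triangle of $T_j$ whose third vertex is an ear added in the last step.

To obtain $T_1$, stack all triangles of $T_0$. Given $T_j$ with $1\le j\le k$, choose such a triangle for every edge of $M_j$. The chosen triangles are pairwise disjoint, because the three neighbours of an ear cannot contain two disjoint edges. Regard their ears as the auxiliary vertices, and stack all triangles that were not chosen. The result $T_{j+1}$ has the degrees prescribed by $L_{j+1}$. A chosen triangle contains only one edge of $T_0$, and this edge is in $M_j$. As the realization is proper, the triangles on the edges of $M_i$ have all been stacked for $i>j$. This completes the induction, and $T_{k+1}$ realizes $\Phi(L)$.
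\end{proof}

\begin{ex}
Let $k=1$, and let $L$ consist of two entries $(4,\{1\})$ and four entries $(4,\emptyset)$. An octahedron with a marked edge is a proper realization. The non-zero entries of $p=\Phi(L)$ are
$$
p_3=23,\quad p_5=1,\quad p_6=7,\quad p_{15}=2,\quad p_{16}=4 .
$$
The proof of (i) shows that the two $15$-gons share an edge in \emph{every} simple polytope with this face vector.
\end{ex}

%
\section{Face vectors from pictures}\label{sec:pictures}
%

Matchings alone do not control the cyclic order of the edges at a vertex. In this section, we use ears once more to enforce cyclic orders and directions of edges.

Let $\Sigma$ be a finite set of letters with an involution $s\mapsto\bar s$. A letter is \emph{undirected} if $\bar s=s$, and \emph{directed} otherwise. A \emph{tile} is a word $\tau=(s_1,\dots,s_\delta)$ in $\Sigma$ of length $\delta=\delta_\tau\ge3$, with indices read modulo $\delta$. We fix a finite set $\TT$ of tiles.

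\begin{defn}
A \emph{picture} is a finite graph drawn on the sphere, with a tile of $\TT$ assigned to each vertex and a letter assigned to each half-edge, such that
\begin{itemize}
\item the letters around a vertex spell its tile, clockwise or anticlockwise, and
\item the two halves of each edge carry letters of the form $s$ and $\bar s$.
\end{itemize}
Loops, multiple edges and several components are allowed. The \emph{census} of the picture is the vector $\nu\in\NN^{\TT}$ counting the vertices with each tile.
\end{defn}

We call $\nu\in\NN^{\TT}$ \emph{balanced} if $\sum\nu_\tau\ge2$ and if, in the collection consisting of $\nu_\tau$ copies of each $\tau$, every undirected letter occurs an even number of times and every directed letter $s$ occurs as often as $\bar s$. The census of a picture with at least two vertices is balanced.

\begin{theorem}\label{thm:pictures}
There are an integer $\Delta$ and an affine map $\Psi\colon\mathbb{Q}^{\TT}\to\mathbb{Q}^{\{3,\dots,\Delta\}}$ such that for every balanced $\nu$, the vector $\Psi(\nu)$ is a plausible sequence and the following hold.
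\begin{enumerate}
\item[(i)] If $\Psi(\nu)$ is realizable, then there is a picture with census $\nu$.
\item[(ii)] If there is a connected picture without loops with census $\nu$, then $\Psi(\nu)$ is realizable.
\end{enumerate}
\end{theorem}

\begin{proof}
For balanced $\nu$, put
$$
t=\sum_\tau\nu_\tau,\qquad e=\frac12\sum_\tau\delta_\tau\nu_\tau,\qquad f=2-t+e,\qquad h=t+6e .
$$
These are positive integers. We define a list $L(\nu)$. Its colours are the letters of $\Sigma$, together with three colours $\alpha_{\tau,i}$, $\beta_{\tau,i}$, $\gamma_{\tau,i}$ for each tile $\tau$ and each $i$ modulo $\delta_\tau$. For each $\tau=(s_1,\dots,s_\delta)$, the list contains $\nu_\tau$ copies of each of the following entries:
$$
\begin{array}{ll}
\text{a \emph{hub} of type $\tau$:} & (2\delta,\{\alpha_{\tau,1},\dots,\alpha_{\tau,\delta}\}),\\[2pt]
\text{a \emph{port} of type $(\tau,i)$, for each $i$:} & (16,\{\beta_{\tau,i},\gamma_{\tau,i-1},s_i\}),\\[2pt]
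\text{a \emph{sector} of type $(\tau,i)$, for each $i$:} & (3,\{\alpha_{\tau,i},\beta_{\tau,i},\gamma_{\tau,i}\}).
\end{array}
$$
For each pair $\{s,\bar s\}$ of directed letters, it contains as many \emph{connectors} $(3,\{s,\bar s\})$ as there are ports carrying $s$. It also contains $2f$ entries $(8,\emptyset)$, $2f$ entries $(10,\emptyset)$ and $4t-8$ entries $(12,\emptyset)$. Finally, we add entries $(3,\emptyset)$ until there are $2h-4$ entries of degree $3$. This is possible since there are at most $3e$ sectors and connectors.

There are $t+2e+4f+4t-8=h$ entries of degree greater than $3$. Their degree sum is $4e+32e+36f+12(4t-8)=12h-24$. So $L(\nu)$ has $3h-4$ entries and degree sum $18h-36=6(3h-4)-12$. Each colour occurs an even number of times, hence $L(\nu)$ is a list. Its multiplicities are affine in $\nu$, and its degrees and colours are bounded in terms of $\TT$ and $\Sigma$. We set $\Psi(\nu)=\Phi(L(\nu))$.

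\smallskip
(i) By Theorem~\ref{thm:lists}, $L(\nu)$ has a realization $T$. Consider any colour that is not an undirected letter. Exactly half of the vertices carrying it are ears, and no two ears are adjacent. So every edge of its matching joins an ear to a vertex that is not an ear. In particular, a sector of type $(\tau,i)$ is matched to a hub of type $\tau$ and to ports of types $(\tau,i)$ and $(\tau,i+1)$. These three vertices are all of its neighbours.

Let $o$ be a hub of type $\tau$. It is matched to sectors $g_1,\dots,g_\delta$, where $g_i$ has type $(\tau,i)$. They are pairwise non-adjacent and the link of $o$ has length $2\delta$. So they alternate with $\delta$ other vertices along the link. A vertex lying between $g_i$ and $g_j$ is a port of type $(\tau,l)$ with $l\in\{i,i+1\}\cap\{j,j+1\}$, which forces $j=i\pm1$. As $\delta\ge3$, the link therefore reads
$$
r_1,\ g_1,\ r_2,\ g_2,\ \dots,\ r_\delta,\ g_\delta,
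$$
where $r_i$ is the port of type $(\tau,i)$ matched to $g_i$. The matchings of colours $\alpha_{\tau,i}$ and $\beta_{\tau,i}$ are bijections from hubs to sectors and from sectors to ports. Hence the stars of the hubs are pairwise disjoint closed discs, and every port lies on the boundary of one of them.

For an undirected letter $s$, the ports carrying $s$ are paired by edges of $T$. For a directed letter $s$, each connector $(3,\{s,\bar s\})$ is matched to a port carrying $s$ and to a port carrying $\bar s$. These two ports are neighbours of the same ear, so they too are joined by an edge. We obtain disjoint edges of $T$ which cover all ports and pair each letter $s$ with $\bar s$. Every edge in the star of a hub ends at the hub or at a sector, so our edges meet the stars only in their endpoints. Contracting each star to a point gives a picture with census $\nu$.

\smallskip
(ii) The given picture has $t$ vertices and $e$ edges, and so it has $f$ faces. Replace each vertex by a wheel: keep the vertex as the hub, put a port $r_i$ on its $i$th half-edge, and join $r_i$ to $r_{i+1}$. Since the picture has no loops, the resulting connected graph $P$ is simple. Besides the triangles of the wheels, it has $f$ faces. Each of their boundary walks is twice as long as the corresponding walk in the picture, so it has length at least $4$. The total length is $4e$, and each port occurs twice on these walks.

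Fill these $f$ faces using Lemma~\ref{lm:fill}. In the resulting triangulation $H$, the hubs have degree $\delta_\tau$ and the ports have degree $4+2\cdot2=8$. There are also $2f$ vertices of degree $4$, $2f$ of degree $5$, and $4e-4f=4t-8$ of degree $6$. Now stack all $2h-4$ triangles of $H$. This doubles the degrees and produces exactly the degrees of $L(\nu)$.

The ear in the triangle $or_ir_{i+1}$ of a wheel serves as a sector, matched to $o$, $r_i$ and $r_{i+1}$. An edge of $P$ joining two wheels and carrying an undirected letter $s$ is put into the matching of colour $s$. If such an edge carries directed letters, we choose one of the two triangles of $H$ on it. The ear in this triangle serves as a connector, matched to the two ends of the edge. By Lemma~\ref{lm:fill}, no triangle is chosen twice. No edge has been used for two colours, so this is a proper realization of $L(\nu)$, and Theorem~\ref{thm:lists} applies.
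\end{proof}

%
\section{Pictures from groups}\label{sec:groups}
%

Throughout this section, $K\subseteq\NN$ is a non-empty recursively enumerable set. We construct tiles whose pictures detect $K$.

\subsection{A group generated by involutions}
Consider the group
$$
G_K=\langle\, a,c,x,y\mid x^2=y^2=1,\ a^{-m}xa^m=c^{-m}yc^m \text{ for } m\in K\,\rangle .
$$
In $\langle a\rangle*\langle x\rangle\cong\ZZ*\ZZ/2$, the elements $x_m=a^{-m}xa^m$, $m\in\ZZ$, generate the free product of the groups $\langle x_m\rangle$. The same holds for the elements $y_m=c^{-m}yc^m$ of $\langle c\rangle*\langle y\rangle$. Thus $G_K$ is the amalgamated product of two copies of $\ZZ*\ZZ/2$ over $\langle x_m\mid m\in K\rangle\cong\langle y_m\mid m\in K\rangle$. The two factors embed and intersect in this subgroup only, see \cite[Chapter IV]{ls}. Hence
\begin{equation}\label{eq:K}
a \text{ and } c \text{ have infinite order, and}\quad x_m=y_m\iff m\in K .
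\end{equation}

By Higman's theorem \cite{hi}, a finitely generated group with a recursively enumerable set of relators embeds in a finitely presented group. Let $G\supseteq G_K$ be finitely presented. We choose a finite presentation of $G$ with non-empty relators whose generators include $a,c,x,y$.

Let $S$ consist of a letter $z$ and two letters $g',g''$ for every generator $g$ of $G$. For a word $w$ in the generators, let $\hat w$ be obtained by substituting $g'g''$ for $g$ and $g''g'$ for $g^{-1}$. Let $R$ be the set of the words $\hat wz$, for the relators $w$ of $G$, and of the words $ssz$, for $s\in S$. Put
$$
F=\langle\, S\mid s^2=1 \text{ for } s\in S\,\rangle,\qquad \Gamma=F/\langle\!\langle R\rangle\!\rangle .
$$
In $F$, the inverse of a word is its reverse. Since $zzz\in R$, we have $z=1$ in $\Gamma$.

\begin{lm}\label{lm:involutions}
The assignment $g\mapsto g'g''$ defines an embedding of $G$ in $\Gamma$.
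\end{lm}

\begin{proof}
It defines a homomorphism by the choice of $R$. Every permutation of a set is a product of two permutations of order at most $2$, because each finite or infinite cycle is a product of two reflections. Write left multiplication by each generator $g$ on the set $G$ as such a product, and let $g'$ and $g''$ act by the two factors. Let $z$ act trivially. This is an action of $\Gamma$ which restricts to the regular action of $G$, and the latter is faithful.
\end{proof}

\subsection{The tiles}
The undirected letters are those of $S$. The directed letters are $u_1,\dots,u_4$ and $\bar u_1,\dots,\bar u_4$, and we orient an edge from its half $u_i$ to its half $\bar u_i$. The set $\TT$ consists of the words in $R$, called \emph{relator tiles}, and of seven \emph{chain tiles}:
$$
\begin{array}{lll}
\text{start:} & (u_1,x',x'',z), & \\
\text{$a$-crossings:} & (\bar u_1,a',u_2,a'), & (\bar u_2,a'',u_1,a''),\\
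\text{switch:} & (\bar u_1,z,u_3,z), & \\
\text{$c$-crossings:} & (\bar u_3,c'',u_4,c''), & (\bar u_4,c',u_3,c'),\\
\text{end:} & (\bar u_3,y',y'',z). &
\end{array}
$$

\begin{defn}
An \emph{$m$-picture} is a picture in which the start, the switch and the end occur once each, and each of the four crossings occurs $m$ times. Its \emph{parity} is the vector $\varepsilon\in\{0,1\}^R$ giving the number of copies of each relator tile modulo $2$.
\end{defn}

For $m=1$, the chain tiles can be assembled as follows.
\begin{center}
\begin{tikzpicture}[x=1.6cm,y=0.8cm,font=\small,>=stealth]
\foreach \n in {0,...,6} \node[fill,circle,inner sep=1.5pt] (v\n) at (\n,0) {};
\foreach \n/\k/\s in {0/1/1,1/2/2,2/3/1,3/4/3,4/5/4,5/6/3}
  \draw[->,thick] (v\n) -- node[above] {$u_{\s}$} (v\k);
\foreach \n/\s in {1/a',2/a'',3/z,4/c'',5/c'}
  \draw (\n,-1) node[below] {$\s$} -- (\n,1) node[above] {$\s$};
\draw (0,-1) node[below] {$x'$} -- (0,1) node[above] {$z$};
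\draw (v0) -- (-0.5,0) node[left] {$x''$};
\draw (6,1) node[above] {$y'$} -- (6,-1) node[below] {$z$};
\draw (v6) -- (6.5,0) node[right] {$y''$};
\end{tikzpicture}
\end{center}

The next lemma is van Kampen's lemma for pictures, cf.\ \cite{sl}. Curves are always taken to avoid the vertices and to cross the edges transversally.

\begin{lm}\label{lm:vk}
\leavevmode
\begin{enumerate}
\item[(i)] If a closed disc in a picture contains only relator tiles and meets no directed edge, then the word read along its boundary is trivial in $\Gamma$.
\item[(ii)] Let $w$ be a word in $S$ which is equal in $F$ to a product of $v$ conjugates of words in $R$ and their inverses. Then a disc can be filled with $v$ relator tiles and with edges so that its boundary reads $w$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Remove the vertices from the disc. A homotopy of a closed curve changes the word read along it only by inserting or deleting factors $ss$. The boundary is homotopic to a product of conjugates of small circles around the vertices. Each such circle reads a cyclic shift of a word in $R$ or of its inverse.

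(ii) Draw $v$ vertices side by side, with their half-edges running to the boundary. Surround each of them by nested arcs, one for every letter of its conjugating word. The boundary now reads the given product. This word is turned into $w$ by inserting and deleting factors $ss$, and each such move is carried out by an arc in a collar added to the disc. Finally, discard any closed curves that have appeared.
\end{proof}

\begin{prop}\label{prop:detect}
An $m$-picture exists if and only if $m\in K$. In every $m$-picture, all chain tiles lie on one directed path.
\end{prop}

\begin{proof}
Consider an $m$-picture. Its directed edges form a path from the start to the end, together with some cycles, and these are pairwise disjoint. The path contains the switch, since no other tile leads from $u_1,u_2$ to $u_3,u_4$. Thus each cycle alternates between the two $a$-crossings or between the two $c$-crossings.

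Suppose there is a cycle. Every cycle bounds a disc which does not contain the path. Take such a disc that is minimal under inclusion. Its interior contains no chain tile and no directed edge. At a crossing, the two undirected half-edges are separated by the directed ones and carry the same letter. So a curve running just inside the cycle reads $(a'a'')^i$ or $(c'c'')^i$ with $i\ge1$, up to a cyclic shift. By Lemmas~\ref{lm:vk} and~\ref{lm:involutions}, $a$ or $c$ has finite order in $G$. This contradicts \eqref{eq:K}.

So all chain tiles lie on the path. Both sides of the path read $W=(a'a'')^m\,z\,(c''c')^m$, and the boundary of a thin neighbourhood of the path reads
\begin{equation}\label{eq:word}
X\,W\,Y\,W^{-1},
\end{equation}
where $X$ is $x'x''z$ or its reverse, and $Y$ is $y'y''z$ or its reverse. Since $x^2=y^2=1$, in every case this word represents
$$
x\,a^mc^{-m}\,y\,c^ma^{-m}\in G\subseteq\Gamma .
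$$
By \eqref{eq:K}, this element is trivial if and only if $m\in K$. It is trivial by Lemma~\ref{lm:vk}(i), applied to the complement of the neighbourhood.

Conversely, let $m\in K$. Draw the path, with $X=x'x''z$ and $Y=y'y''z$. The word \eqref{eq:word} is trivial in $\Gamma$, so the rest of the sphere can be filled by Lemma~\ref{lm:vk}(ii).
\end{proof}

We do not know in advance how many relator tiles an $m$-picture needs. However, we can add unused ones in pairs. For $\varepsilon\in\{0,1\}^R$, let $\nu^\varepsilon(m,n)$ be the vector which counts the chain tiles as in an $m$-picture and has entry $\varepsilon_\rho+2n$ at each $\rho\in R$.

\begin{lm}\label{lm:pad}
There is a constant $B$, depending only on $\TT$, with the following property. If there is an $m$-picture with $v$ vertices and parity $\varepsilon$, then for every $n\ge Bv$ there is a connected picture without loops with census $\nu^\varepsilon(m,n)$.
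\end{lm}

\begin{proof}
The \emph{dipole} of $\rho\in R$ is the picture with two vertices, carrying $\rho$ and its mirror image, which are joined by parallel edges. None of its edges is a loop or a bridge.

Suppose that two connected pictures, drawn on separate spheres, each have an edge with the letter $s\in S$. We can \emph{splice} them by removing small discs around the midpoints of these edges and gluing the two spheres along the resulting circles. The censuses add up. The two edges are replaced by two edges with the letter $s$, neither of which is a loop. The result is connected unless both old edges were bridges.

Now draw each component of the given picture on its own sphere. No tile contains both $u_i$ and $\bar u_i$, so every loop carries a letter $s\in S$. We remove it by splicing in the dipole of $ssz$. The start and all relator tiles contain $z$, so by Proposition~\ref{prop:detect} every component has an edge with the letter $z$. We splice a dipole of $zzz$ into each component, which gives it such an edge that is not a bridge. Using these edges, we splice the components together one at a time.

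We have obtained a connected $m$-picture without loops, of parity $\varepsilon$. The number of dipoles used is at most the number of edges plus the number of components. So there are at most $Bv$ vertices, for a suitable constant $B$. To reach the census $\nu^\varepsilon(m,n)$, splice in further dipoles along edges with the letter $z$.
\end{proof}

%
\section{Undecidability and complexity}\label{sec:main}
%

We can now show that every recursively enumerable set is visible among the face vectors with bounded face sizes.

\begin{theorem}\label{thm:universal}
Let $K\subseteq\NN$ be non-empty and recursively enumerable. Then there are neutral sequences $p'$ and $q$ and a finite set $\mathcal P$ of plausible sequences with the following properties.
\begin{enumerate}
\item[(i)] For each $p\in\mathcal P$ and $m\ge0$, the sequence $p+mp'+nq$ is realizable either for no $n\ge0$ or for all sufficiently large $n$.
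\item[(ii)] We have $m\in K$ if and only if the second alternative holds for some $p\in\mathcal P$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take the tiles of Section~\ref{sec:groups} and the map $\Psi$ of Theorem~\ref{thm:pictures}. In $\nu^\varepsilon(m,n)$, each $u_i$ occurs as often as $\bar u_i$, and each crossing contains its undirected letter twice. So whether $\nu^\varepsilon(m,n)$ is balanced depends only on $\varepsilon$. Let $\mathcal E$ be the set of those $\varepsilon$ for which it is. The parity of every $m$-picture lies in $\mathcal E$. In particular $\mathcal E\ne\emptyset$, by Proposition~\ref{prop:detect}. Since $\Psi$ is affine,
$$
\Psi(\nu^\varepsilon(m,n))=p^\varepsilon+mp'+nq
$$
with $p'$ and $q$ independent of $\varepsilon$. For $\varepsilon\in\mathcal E$, this is a plausible sequence for all $m,n\ge0$. It follows that $p^\varepsilon$ is plausible, and that $p'$ and $q$ have non-negative integer entries and are neutral. Let $\mathcal P=\{p^\varepsilon\mid\varepsilon\in\mathcal E\}$.

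Suppose that $\varepsilon\in\mathcal E$ and that $p^\varepsilon+mp'+nq$ is realizable for some $n$. By Theorem~\ref{thm:pictures}(i), there is an $m$-picture of parity $\varepsilon$. Then $m\in K$ by Proposition~\ref{prop:detect}. Moreover, Lemma~\ref{lm:pad} and Theorem~\ref{thm:pictures}(ii) show that the sequence is realizable for all large $n$.

Conversely, if $m\in K$, then there is an $m$-picture, say of parity $\varepsilon$. The same two results show that $p^\varepsilon+mp'+nq$ is realizable for all large $n$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
There are a plausible sequence $p$ and neutral sequences $p'$ and $q$ such that no algorithm decides, given $m\ge0$, whether $p+mp'+nq$ is realizable for some $n\ge 0$. The same holds with ``for infinitely many $n$'' or ``for all sufficiently large $n$'' in place of ``for some $n$''. In particular, the generalized Eberhard problem is undecidable for this fixed $q$.
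\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:universal} to a recursively enumerable set $K$ which is not recursive. By part (i), the three questions have the same answer. By part (ii), $K$ is the union of the finitely many sets
$$
K_p=\{m\ge0\mid p+mp'+nq\text{ is realizable for some }n\ge0\},\qquad p\in\mathcal P.
$$
So one of these sets is not recursive.
\end{proof}

A subset of $\NN^r$ is \emph{semilinear} if it is a finite Boolean combination of sets defined by linear inequalities and congruences with integer coefficients. Equivalently, it is definable in Presburger arithmetic, see \cite{gs}. Semilinear sets are recursive, and their class is closed under projections and under preimages by integral affine maps.

\begin{cor}\label{cor:semilinear}
\leavevmode
\begin{enumerate}
\item[(i)] For all sufficiently large $\Delta$, the set of realizable sequences $(p_3,\dots,p_\Delta)$ is not semilinear.
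\item[(ii)] For $p,p',q$ as in Theorem~\ref{thm:undecidable} and $m\in K_p$, the least $n$ for which $p+mp'+nq$ is realizable is not bounded by any computable function of $m$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\Delta$ be large enough for $p$, $p'$ and $q$ to be supported on $\{3,\dots,\Delta\}$. If the set in (i) were semilinear, then $K_p$ would be semilinear and hence recursive. Whether a single sequence is realizable can be decided by a finite search. So a computable bound in (ii) would also make $K_p$ recursive.
\end{proof}

Our last result says that this finite search cannot be replaced by an efficient algorithm. We write NEXP for nondeterministic exponential time. We use the following theorem of Birget, Ol'shanskii, Rips and Sapir \cite{bors}: a finitely generated group whose word problem is in NP embeds in a finitely presented group with a polynomial isoperimetric function. The latter means that every trivial word of length $\ell$ is freely equal to a product of at most polynomially many, in $\ell$, conjugates of relators and their inverses. This property does not depend on the finite presentation.

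\begin{theorem}\label{thm:nexp}
For every sufficiently large fixed $\Delta$, deciding whether a sequence $(p_3,\dots,p_\Delta)$, written in binary, is realizable is complete for $\mathrm{NEXP}$ under polynomial time Turing reductions. In particular, this problem has no polynomial time algorithm.
\end{theorem}

\begin{proof}
The problem is in NEXP, as one can guess a triangulation. For hardness, choose a NEXP-complete language $\Lambda\subseteq\{0,1\}^*$ which is accepted in nondeterministic time $2^{O(|w|)}$. Such a language exists by padding. Let $K$ be the set of integers with binary expansion $1w$, where $w\in\Lambda$. Then the statement $m\in K$ has certificates that can be checked in time polynomial in $m$.

We claim that the word problem of $G_K$ is in NP. Write a given word of length $\ell$ as an alternating product of non-empty reduced syllables from the two factors $\langle a\rangle*\langle x\rangle$ and $\langle c\rangle*\langle y\rangle$. If there is no syllable, the word is trivial, and if there is exactly one, it is not. If there are several and the word is trivial, then some syllable lies in the amalgamated subgroup, by the normal form theorem \cite[Chapter IV]{ls}. We guess this syllable and write it as a reduced product of elements $x_j$, or of elements $y_j$, with $|j|\le\ell$. We check by certificates that all these $j$ lie in $K$. We then move the syllable to the other factor by interchanging the letters $a,x$ with $c,y$, and reduce again. This preserves the group element, lowers the number of syllables and does not increase the length. So we finish after at most $\ell$ rounds, which proves the claim.

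We may therefore choose the group $G$ of Section~\ref{sec:groups} to have a polynomial isoperimetric function. For $m\in K$, the word $xa^mc^{-m}yc^ma^{-m}$ is then a product of polynomially many, in $m$, conjugates of relators of $G$ and their inverses. In $F$ we have $z=zzz$ and $\hat w=(\hat wz)(zzz)$. So the word \eqref{eq:word}, with $X=x'x''z$ and $Y=y'y''z$, is a product of polynomially many conjugates of words in $R$ and their inverses. By Lemma~\ref{lm:vk}(ii), there is an $m$-picture with polynomially many vertices.

Let $\mathcal P$, $p'$ and $q$ be constructed from this group as in the proof of Theorem~\ref{thm:universal}. By that proof and the bound in Lemma~\ref{lm:pad}, there is a positive integer $\kappa$ such that
$$
m\in K\iff p+mp'+(m+2)^\kappa q\ \text{ is realizable for some }p\in\mathcal P .
$$
The finitely many sequences on the right are supported on a fixed set $\{3,\dots,\Delta\}$. They can be computed in polynomial time from the binary expansion of $m$. This reduces $\Lambda$ to our problem. The last assertion follows because $\mathrm{P}\ne\mathrm{NEXP}$ by the time hierarchy theorem.
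\end{proof}

\begin{remark}
A simple planar graph with $N\ge4$ vertices and degree sum $6N-12$ is a triangulation. So the results of this section also hold for degree sequences of arbitrary simple planar graphs of bounded maximum degree, when these are given by their multiplicities.
\end{remark}

\begin{remark}
The bound $\Delta$ produced by our construction is very large, and we have not estimated it. Our results do not decide the generalized Eberhard problem for any particular small $q$, such as those consisting of two kinds of polygons. We also do not know the least $\Delta$ for which Corollary~\ref{cor:semilinear}(i) holds.
\end{remark}

\end{document}
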